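\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{times,amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand\ff{{\mathbb F}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\CC{{\mathbb C}}
\newcommand\GG{{\mathbb G}_{\rm m}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cP{{\mathcal P}}
\DeclareMathOperator{\td}{td}

\begin{document}
\title{Optimal cyclic LRC codes of superlinear length\\ for every even distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the length of $q$-ary cyclic locally recoverable codes (LRC codes) that meet the Singleton-like bound. The codes of Tamo, Barg, Goparaju, and Calderbank have length at most $q-1$. For fixed distance $d$ and locality $r$, cyclic codes of superlinear length have since been found only for $d\le 6$. We show that they exist for every even $d\ge 6$: if $r+1>d$ is prime and $\epsilon>0$, then for a positive proportion of primes $q$ there is an optimal cyclic LRC code of length at least $q^{1+2/(d-2)-\epsilon}$. The same holds for many composite values of $r+1$. The codes are described by their zeros. The proof combines Ax's theorem on exponential differential equations with a count of primes.
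\end{abstract}

\section{Introduction}
Codes with locality, introduced in \cite{GHSY}, allow an erased symbol to be restored from a small part of the codeword. All codes in this paper are linear.

\begin{definition}[LRC codes]
A $k$-dimensional code $\cC\subset\ff_q^n$ is an $(n,k,r)$ LRC code if each coordinate lies in the support of a vector of $\cC^\perp$ of weight at most $r+1$. The number $r$ is called the locality.
\end{definition}

By \cite{GHSY}, the distance of such a code satisfies
\begin{equation}\label{eq:SB}
d\le n-k-\lceil k/r\rceil+2,
\end{equation}
and codes attaining equality are called \emph{optimal}. Tamo and Barg \cite{TB} obtained optimal codes of length $n\le q$ from Reed-Solomon codes. Our starting point is the main theorem of Tamo, Barg, Goparaju, and Calderbank \cite[Theorem III.1]{TBGC}, which describes optimal \emph{cyclic} codes of length $n|(q-1)$ by their zeros. It was extended to $n|(q+1)$ in \cite{CXHF,QZF}, and Luo, Xing, and Yuan \cite{LXY} found optimal cyclic codes of unbounded length for $d=3,4$.

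For $d\ge5$ the length is bounded in terms of $q$. Without the cyclic requirement it can still be superlinear: Guruswami, Xing, and Yuan \cite{GXY} reach the order $q^{1+1/\lfloor (d-3)/2\rfloor}$ for $d\le r+1$; see also \cite{XY}. Their parity-check matrix is chosen column by column, which cannot be done for a cyclic code. Optimal cyclic codes with $d=6$, $r=2$, and $n=3(q+1)$ appear in \cite{FFCX}.

The closest work to ours is that of Fang and Zhang \cite{FZ}. They ask for which fixed pairs $(d,r)$ there are optimal cyclic codes with $n/q\to\infty$ \cite[Question 3]{FZ}. They answer this for $d=5,6$, with codes of length $\Theta(q^2)$, and prove linear upper bounds for many other pairs. To our knowledge, no example with $n/q\to\infty$ was known for any $d\ge7$.

We give such examples for every even $d\ge 8$. In particular, for each prime $r+1>d$ we obtain optimal cyclic codes of length
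$$
n\ge q^{1+\frac2{d-2}-\epsilon}.
$$
Our method does not cover odd $d$, and we do not determine the best exponent. Appendix A compares the result with the known bounds.

Several ideas are borrowed. The division of the zeros into a set for locality and a set for distance is from \cite{TBGC}, and for $d=6$ the generator polynomials in \cite{FZ} have the same shape as ours. Low-weight words of cyclic codes were studied through algebraic varieties by Boston \cite{Boston}. Combining Ax's theorem \cite{Ax} with compactness to obtain uniform statements goes back to Zilber \cite{Zilber}. Excluding primes that divide cyclotomic norms is a standard device; see \cite{CKSZ}, and \cite{XT} for cyclic MDS codes obtained by reduction from cyclotomic fields.

\section{Cyclic LRC codes of superlinear length}\label{sect:codes}
Except in Corollary \ref{cor:parity} and Appendix A, we let
$$
d=2m+2\ge 6,\qquad R=r+1,\qquad \cB=\{\pm1,\dots,\pm m\}.
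$$
Call $R$ \emph{admissible} if $R\ge d$, no prime divisor of $R$ is smaller than $d-1$, and at most one is smaller than $d^{d^2}$. Every power of a prime greater than $d$ is admissible.

For $n|(q+1)$, the Reed-Solomon-like code of \cite{CXHF} has the zeros $\alpha^i$ with $R|i$ or $i\in\cB$. We keep the first set and modify the second so that the length can absorb a large prime factor of $q-1$. Given integers $a_1,\dots,a_m$, put $a_{-b}=-a_b$.

\begin{theorem}\label{thm:main}
Let $R$ be admissible and let $0<\theta<2/(d-2)$. There exist integers $a_1,\dots,a_m$, a positive multiple $M$ of $R$, and a set of primes $q\equiv-1\pmod M$, of positive lower density among all primes, with the following property. For each $q$ in this set there is a prime $\ell>q^\theta$ dividing $q-1$ such that $R$, $n_1=(q+1)/M$, and $\ell$ are pairwise coprime, and the following code is optimal.

Let $n=Rn_1\ell$, let $\alpha\in\ff_{q^2}$ be a primitive $n$-th root of unity, and put
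$$
L=\{\alpha^i: i\equiv0\ ({\rm mod}\ R)\},\qquad D=\{\alpha^{i_b}: b\in\cB\},
$$
where
$$
i_b\equiv b \pmod R,\qquad i_b\equiv a_b\pmod{n_1},\qquad i_b\equiv |b|\pmod \ell .
$$
The $q$-ary cyclic code with the set of zeros $L\cup D$ is an optimal $(n,k,r)$ LRC code with distance $d$, dimension $k=rn/R-d+2$, and length $n>q^{1+\theta}/M$.
\end{theorem}

The proof is given at the end of Section \ref{sect:primes}. Admissibility enters through the following variant of Chebotar\"ev's theorem on roots of unity, whose proof combines classical arguments \cite{EI,Mann}.

\begin{lemma}\label{lemma:minors}
Let $R$ be admissible and let $\omega\in\CC$ be a primitive $R$-th root of unity. Every square submatrix of $(\omega^{bj})_{|b|\le m,\,j\in\ZZ/R}$ is nonsingular.
\end{lemma}
\begin{IEEEproof}
Up to a nonzero factor, the minor with rows $b_1<\dots<b_h$ is the value of a Schur polynomial $S$ at a vector $x$ of $R$-th roots of unity. The coefficients of $S$ are nonnegative integers with sum $T=\prod_{i<j}(b_j-b_i)/(j-i)$. Thus $T<d^{d^2}$, and the prime divisors of $T$ are at most $d-2$.

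Suppose that $S(x)=0$, and let $R=P^eR'$ with $P>T$ prime, $e\ge1$, and $P\nmid R'$. Write $x_j=\zeta^{c_j}x_j'$, where $\zeta$ has order $P^e$ and $x_j'^{R'}=1$. Let $g(X)$ be the remainder of $S(X^{c_1}x_1',\dots,X^{c_h}x_h')$ modulo $X^{P^e}-1$. The cyclotomic polynomial $\Phi_{P^e}$ is irreducible over $\QQ(x')$, so it divides $g$. A nonzero multiple of $\Phi_{P^e}$ of degree less than $P^e$ has at least $P$ terms, while $g$ has at most $T$. Hence $g=0$ and $S(x')=g(1)=0$.

After removing all such primes, either $x=(1,\dots,1)$, or the entries of $x$ are powers of a root of unity $\zeta$ of order $P^e$ with $P\ge d-1$. In the first case $S(x)=T\ne0$. In the second, $S(x)\equiv T\not\equiv0$ modulo $1-\zeta$.
\end{IEEEproof}

We next describe the possible supports of low-weight codewords. Let $\Omega$ be a field with a fixed primitive $R$-th root of unity $\omega$. A \emph{pattern} is a list $J=(J_1,\dots,J_t)$ of subsets of $\ZZ/R$ with $|J_i|\ge2$ and $|J|:=\sum|J_i|\le 2m+1$. Note that $t\le m$. A \emph{configuration} with pattern $J$ is a list of distinct pairs $(z_i,w_i)\in(\Omega^*)^2$, $i=1,\dots,t$. A \emph{word} on it is a list $f$ of functions $f_i:J_i\to\Omega$, each with sum zero. The \emph{syndrome} of $f$ is the vector with entries
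\begin{equation}\label{eq:syn}
\sum_{i=1}^t z_i^{a_b}w_i^{|b|}\sum_{j\in J_i}f_i(j)\omega^{bj},\qquad b\in\cB .
\end{equation}

\begin{definition}
A configuration is \emph{singular} if the syndrome of some nonzero word has at least $|J|-1$ zero entries. It is \emph{minimal} if it is singular and no proper sublist, taken with the corresponding sublist of $J$, is singular.
\end{definition}

Both properties are preserved when all the $z_i$, or all the $w_i$, are multiplied by a common factor. Let $X_J(\Omega)$ be the set of minimal configurations with $z_t=w_t=1$. We write its points as $(z,w)\in\GG^{t-1}\times\GG^{t-1}$, where $\GG$ is the multiplicative group. Singularity is a condition on minors, so $X_J$ is defined by the vanishing and nonvanishing of finitely many Laurent polynomials over $\ZZ[\omega]$. By Lemma \ref{lemma:minors}, applied with the row $b=0$ included, $X_J(\CC)$ is empty for $t=1$.

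\section{Linear equations with reciprocal coefficients}\label{sect:recip}
The entries $b$ and $-b$ in \eqref{eq:syn} involve reciprocal powers of the $z_i$, so they need not impose independent conditions. In this section we show that enough independent conditions remain.

\subsection{Notation}
Let $K_0\subset\Omega$ be fields of characteristic zero, with $\Omega$ algebraically closed. We write $\td$ for transcendence degree. Let $N\ge2$. For $j=1,\dots,N$ let $A_j\subset K_0^{\cB}$ be a subspace whose vectors are determined by any $s_j$ of their coordinates, where $1\le s_j\le 2m$. The same is then true of $A_j\otimes\Omega$. Put $s=\sum s_j$.

Let $x_{b,j}\in\Omega^*$, for $b\in\cB$ and $1\le j\le N$, satisfy $x_{-b,j}=x_{b,j}^{-1}$ and $x_{b,N}=1$. For $1\le b\le m$ put $K_b=K_{b-1}(x_{b,1},\dots,x_{b,N})$. Assume that there are integers $\varphi_1,\dots,\varphi_m$ and $u=\delta_0\ge\delta_1\ge\dots\ge\delta_m=\delta\ge1$ such that:
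\begin{itemize}
\item[(H1)] There is a $u$-dimensional subspace $U\subset\QQ^{N-1}\times\{0\}$ that contains a vector with distinct entries, and $\prod_jx_{b,j}^{e_j}=1$ for all $b$ and all $e\in\ZZ^N$ orthogonal to $U$.
\item[(H2)] The group generated by $x_{b,1},\dots,x_{b,N}$ has rank at most $\varphi_b$ modulo $K_{b-1}^*$.
\item[(H3)] We have $\delta_b\le\varphi_b\le u$, and $\delta_b<\delta_{b-1}$ whenever $\varphi_b<u$.
\end{itemize}

\begin{proposition}\label{prop:count}
Let $I\subset\cB$ with $|I|\ge s+N-1$. Suppose that nonzero vectors $f_j\in A_j\otimes\Omega$ satisfy
\begin{equation}\label{eq:rows}
\sum_{j=1}^Nf_j(b)x_{b,j}=0,\qquad b\in I.
\end{equation}
Then $\Delta:=\sum_{b=1}^m\varphi_b-\td(K_m/K_0)\ge\delta+1$.
\end{proposition}

We prove two lemmas and then treat the cases $u\le N/2$ and $u>N/2$ separately.

\subsection{Preliminaries: Valuations and reciprocal sums}
Let $v$ be a real valuation of $\Omega$ that is trivial on $K_0$, and let $y_1,\dots,y_N$ be distinct real numbers. Given nonzero vectors $g_j\in A_j\otimes\Omega$, put $h_j=\min_bv(g_j(b))$. Call $b$ \emph{high} for $j$ if $v(g_j(b))>h_j$. Call a real number $\xi$ a \emph{tie} if $\min_j(h_j+\xi y_j)$ is attained more than once. The next lemma also holds for $N=1$.

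\begin{lemma}\label{lemma:val}
At most $s_j-1$ indices are high for $j$, and there are at most $N-1$ ties. If $\sum_jg_j(b)x_j=0$ and $v(x_j)=\xi y_j$ for all $j$, then $\xi$ is a tie or $b$ is high for some $j$.
\end{lemma}
\begin{IEEEproof}
Every coordinate of $g_j$ is a $K_0$-linear combination of any $s_j$ given coordinates, so these cannot all be high. The ties are the corners of the lower envelope of $N$ lines with distinct slopes. Finally, if $\xi$ is not a tie and $b$ is high for no $j$, then exactly one term of the sum has least valuation, and the sum is nonzero.
\end{IEEEproof}

Define
$$
\Pi(X_1,\dots,X_N)=\prod\big(\pm\sqrt{X_1}\pm\dots\pm\sqrt{X_N}\big),
$$
where the product is over all choices of signs. This is a homogeneous polynomial with integer coefficients, and its leading coefficient in $X_1$ is $\pm1$.

\begin{lemma}\label{lemma:pair}
Let $F\subset\Omega$ be a subfield and let $p_1,\dots,p_N\in\Omega^*$. Suppose that the ratios $p_j/p_N$ generate a group of rank at most $\varphi\le N-1$ modulo $F^*$, and a field of transcendence degree $\tau$ over $F$. Suppose also that $\sum p_j=0$.

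(a) If $\tau=\varphi$, then $\varphi\le N/2-1$.

(b) If $\tau\ge\varphi-1$ and $\sum\kappa_j/p_j=0$ for some $\kappa_j\in F^*$, then $\varphi\le N/2$. If equality holds, then $\Pi(\kappa_1,\dots,\kappa_N)=0$.
\end{lemma}
\begin{IEEEproof}
Enlarge $\Omega$ and multiply $p=(p_j)$ by a new transcendental element, so that $\td(F(p)/F)=\tau+1$. Choose $N-1-\varphi$ independent vectors $e\in\ZZ^N$ with $\sum e_j=0$ and $\prod p_j^{e_j}\in F$, and let $W\subset\Omega^N$ be their span. Let $T$ be the space of vectors $(\partial p_j/p_j)_j$, where $\partial$ runs over the $F$-derivations $F(p)\to\Omega$. Then $\dim T=\tau+1$ and $W\subset T^\perp$. Differentiating $\sum p_j=0$ gives $p\in T^\perp$.

(a) Here $T^\perp=W$, so $p\in W$. Since $W$ is defined over $\QQ$, we obtain $\varphi+1=\td(F(p)/F)\le N-1-\varphi$.

(b) The vector $p^*=(\kappa_j/p_j)$ also lies in $T^\perp$, and $W$ has codimension at most one in $T^\perp$. Hence $c_1p+c_2p^*\in W$ for some $(c_1,c_2)\ne(0,0)$. If $c_1c_2=0$, then $\varphi\le\tau+1\le N-1-\varphi$ as in (a), so $\varphi<N/2$.

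Otherwise replace $p$ by $cp$ and $p^*$ by $p^*/c$, where $c^2=c_1/c_2$. Now $\nu=p+p^*\in W$. Each $p_j$ is algebraic over $F(\nu_j)$, so
$$
\varphi-1\le\tau\le\td(F(\nu)/F)\le\dim W=N-1-\varphi ,
$$
and $\varphi\le N/2$. In the case of equality, the coordinates of $\nu$ in a rational basis of $W$ are algebraically independent over $F$. From $\sum(p_j-p_j^*)=0$ and $(p_j-p_j^*)^2=\nu_j^2-4\kappa_j$ we get
$$
\Pi(\nu_1^2-4\kappa_1,\dots,\nu_N^2-4\kappa_N)=0 .
$$
This equation therefore holds at every point of $W$. Evaluating it at the origin gives the claim.
\end{IEEEproof}

\subsection{The case $u\le N/2$}
Suppose that $\Delta\le\delta$. Put $\tau_b=\td(K_b/K_{b-1})\le\varphi_b$, so that $\Delta=\sum(\varphi_b-\tau_b)$. Let $\cF$ be the set of $b\in\{1,\dots,m\}$ with $\tau_b=u$. By (H3), at most $u-\delta$ indices have $\varphi_b<u$. At most $\delta$ indices have $\tau_b<\varphi_b$. Hence at most $u$ indices lie outside $\cF$, and the set $I'=\{b\in I:|b|\in\cF\}$ satisfies
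\begin{equation}\label{eq:lower}
|I'|\ge|I|-2u\ge s+N-1-2u\ge s-1 .
\end{equation}

Let $F=K_0(x_{b,j}:b\in\cF,\,1\le j\le N)$. By (H1) and the definition of $\cF$, we have $\td(F/K_0)=u|\cF|$. Choose $u$ coordinates $j$ that form a basis of the dual of $U$. The corresponding $x_{b,j}$, $b\in\cF$, form a transcendence basis of $F/K_0$, so their valuations can be prescribed freely. Take $y\in U$ with distinct entries. By (H1), there is a real valuation $v$ of $\Omega$, trivial on $K_0$, with $v(x_{b,j})=by_j$ for all $j$ and all $b\in I'$.

Let $g=(g_j)\in\bigoplus A_j\otimes\Omega$ be any nonzero solution of the equations \eqref{eq:rows} indexed by $I'$. Lemma \ref{lemma:val}, applied to its nonzero components with $\xi=b$, gives
$$
|I'|\le\Big(\sum_{j:\,g_j\ne0}s_j\Big)-1\le s-1 .
$$
Thus equality holds both here and in \eqref{eq:lower}. This has two consequences.
\begin{itemize}
\item[(i)] We have $u=N/2$, exactly $u$ indices $b$ lie outside $\cF$, and $\pm b\in I$ for each of them. Since $\delta\ge1$, one of them, say $c$, has $\varphi_c=u$ and $\tau_c=u-1$.
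\item[(ii)] All the $g_j$ are nonzero, and all ties and all high indices belong to $I'$. In particular, $v(g_j(\pm c))=h_j$ for all $j$. Also $0$ is not a tie, so $\min_j h_j$ is attained only once.
\end{itemize}
By (ii), the linear form $g\mapsto g_1(c)$ is injective on the space of solutions. This space is therefore one-dimensional, and after scaling we may assume that $f$ has its entries in $F$.

The field $F'=F(x_{c,1},\dots,x_{c,N})$ satisfies $\td(F'/K_0)\ge\tau_c+\sum_{b\in\cF}\tau_b$, so $\td(F'/F)\ge u-1$. Apply Lemma \ref{lemma:pair}(b) with $\varphi=u=N/2$, $p_j=f_j(c)x_{c,j}$, and $\kappa_j=f_j(c)f_j(-c)$. It gives $\sum\pm\sqrt{\kappa_j}=0$ for some choice of signs. However, by (ii) with $g=f$, exactly one term of this sum has least valuation. This contradiction proves Proposition \ref{prop:count} for $u\le N/2$.

\subsection{The case $u>N/2$}
For $1\le b\le m$ let $\iota_b=|I\cap\{\pm b\}|$, and let $\zeta_b$ be the number of pairs $(j,c)$ with $c\in I\cap\{\pm b\}$ and $f_j(c)=0$. These vanishing conditions define a subspace $A'=\bigoplus A_j'$ of $\bigoplus A_j$, of dimension at most $s-\sum\zeta_b$, with $f\in A'\otimes\Omega$. Scale $f$ so that one of its entries is $1$. Then
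\begin{equation}\label{eq:tdf}
\td(K_0(f)/K_0)\le s-\sum\zeta_b-1 .
\end{equation}
Put
$$
\varepsilon_b=\varphi_b-\td(K_b(f)/K_{b-1}(f))\ge0,\qquad \Lambda_b=\max(0,\iota_b-\zeta_b-\varepsilon_b).
$$
Since $K_m\subset K_m(f)$ and $\sum\iota_b\ge s+N-1$, we have
\begin{equation}\label{eq:loss}
\Delta\ge\sum\varepsilon_b-\td(K_0(f)/K_0)\ge N-\sum\Lambda_b .
\end{equation}
If all the $\Lambda_b$ vanish, we are done, because $N>u\ge\delta$.

Suppose that $\Lambda_b>0$, and apply Lemma \ref{lemma:pair} over the field $K_{b-1}(f)$. There are two possibilities.
\begin{itemize}
\item If $\varepsilon_b=0$, then one of the equations \eqref{eq:rows} indexed by $\pm b$ has no zero term. Part (a) gives $\varphi_b\le N/2-1$. Here $\Lambda_b\le2$.
\item If $\varepsilon_b=1$, then $\iota_b=2$, $\zeta_b=0$, and $\Lambda_b=1$. Part (b) gives $\varphi_b\le N/2$.
\end{itemize}
In both cases $\varphi_b<u$. By (H3), the numbers $\delta_b$ attached to the indices with $\Lambda_b>0$ are therefore distinct integers in the interval $[\delta,N/2]$, and $\Lambda_b=2$ requires $\delta_b\le N/2-1$. For either parity of $N$, it follows that the indices with $\delta_b<N/2$ contribute at most $N-2\delta$ to $\sum\Lambda_b$.

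There may be one more index, with $\delta_b=\varphi_b=N/2$ and $\Lambda_b=1$. In that case Lemma \ref{lemma:pair}(b) shows that $f$ satisfies the homogeneous equation
$$
\Pi\big(f_1(b)f_1(-b),\dots,f_N(b)f_N(-b)\big)=0 .
$$
This equation does not hold identically on $A'\otimes\Omega$, as we see by rescaling $f_1$ alone. So \eqref{eq:tdf} improves by one, which offsets the extra index. In all cases \eqref{eq:loss} yields $\Delta\ge2\delta\ge\delta+1$. This completes the proof of Proposition \ref{prop:count}.

\section{Singular configurations in characteristic zero}\label{sect:zero}
We now choose the exponents $a_b$. The tool is the following theorem of Ax.

\begin{theorem}\cite[Theorem 3]{Ax}\label{thm:ax}
Let $K$ be a field of characteristic zero with derivations $\partial_1,\dots,\partial_g$ and common field of constants $C$. Let $y_1,\dots,y_h\in K$ be linearly independent over $\QQ$ modulo $C$, and let $x_1,\dots,x_h\in K^*$ satisfy $\partial_ix_j=x_j\partial_iy_j$ for all $i,j$. Then
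$$
\td(C(x,y)/C)\ge h+\mathrm{rank}(\partial_iy_j).
$$
\end{theorem}

Below, subtori are connected and may be trivial, and $z^\mu$, $w^\nu$ denote Laurent monomials.

\begin{proposition}\label{prop:generic}
There exists $a=(a_1,\dots,a_m)\in\ZZ^m$ with the following property. Let $J$ be a pattern, $S\subset\GG^{t-1}$ a subtorus, and $Y\subset X_J(\CC)$ an irreducible locally closed variety of positive dimension whose projection to the $w$-coordinates is a dense subset of $S$. Then a relation $z^\mu=\gamma w^\nu$ holds on $Y$, where $\gamma\in\CC^*$ and $w^\nu$ is nonconstant on $S$.
\end{proposition}
\begin{IEEEproof}
We begin with an observation. Divide a minimal configuration into $N\ge2$ classes, and let $s_j+1$ be the sum of the $|J_i|$ over the $j$-th class. No class is singular, so a word on the $j$-th class is determined by any $s_j$ entries of its syndrome. On the whole configuration there is a nonzero word whose syndrome vanishes on a set $I$ with
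\begin{equation}\label{eq:I}
|I|\ge|J|-1=s+N-1 .
\end{equation}
By minimality this word is nonzero on every class. Hence each class contributes a nonzero vector to its syndrome.

\emph{Step 1: For any $a$, the vector $z$ is nonconstant on $Y$.} Otherwise $S$ is nontrivial. Put $i$ and $i'$ in one class if $w_i=w_{i'}$ on $S$; there are $N\ge2$ classes. Let $A_j\subset\CC^{\cB}$ be the space of syndromes of the $j$-th class with its $w_i$ replaced by $1$. Choose a real valuation of $\CC(S)$, trivial on $\CC$, whose values $y_j$ on the $w_i$ of different classes are distinct. Apply Lemma \ref{lemma:val} at the generic point of $Y$ with $\xi=|b|$. Each tie accounts for at most two indices, so $|I|\le(s-N)+2(N-1)$. This contradicts \eqref{eq:I}.

\emph{Step 2: Passing to transcendental exponents.} Suppose that every $a\in\ZZ^m$ has a counterexample $(J,S,Y)$. Take a sequence of vectors $a$ such that each nonzero integer polynomial vanishes on only finitely many of its terms. For each term, put $i$ and $i'$ in one class if $z_i/z_{i'}$ is constant on $Y$. By Step 1 there are $N\ge2$ classes; number them so that $t$ is in the last one. Passing to a subsequence, we may assume that $J$, the classes, and $g=\dim Y$ do not vary.

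For each term, choose a smooth point $P\in Y$. Consider the field of germs of meromorphic functions on $Y$ at $P$, with the $g$ partial derivatives in local coordinates. It contains the functions
$$
\eta_i=\log(w_i/w_i(P)),\qquad y_j=\log(z_i/z_i(P))\quad(i\text{ in class }j),\qquad x_{b,j}=\exp(a_by_j),
$$
where the logarithms vanish at $P$. The $y_j$ are distinct and $y_N=0$. The Jacobian of $(y,\eta)$ has rank $g$. The $\eta_i$ span a space of dimension at most $\dim S\le g$ over the constants.

Take a nonprincipal ultraproduct of these differential fields, keep the same letters for the resulting elements, and let $C$ be its field of constants. By \L o\'s's theorem, the bound $g$ and the other properties just listed persist, and $(z,w)$ is a minimal configuration. The elements $a_1,\dots,a_m\in C$ are now algebraically independent over $\QQ$.

Let $V$ and $V'$ be the $\QQ$-spans of the $y_j$ and of the $\eta_i$, respectively. Put
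$$
V_0=0,\qquad V_b=a_1V+\dots+a_bV,\qquad u=\dim_\QQ V,\qquad\varphi_b=\dim_\QQ V_b/V_{b-1}.
$$
We have $V_m\cap V'=0$. Indeed, a nonzero common element, after clearing denominators and exponentiating, would give a relation $z^\mu=\gamma w^\nu$ with $w^\nu$ nonconstant in one of the counterexamples. Also $(V_m+V')\cap C=0$, since the logarithms vanish at $P$.

Apply Theorem \ref{thm:ax} to a basis of $V_m\oplus V'$ chosen among the $a_by_j$ and the $\eta_i$. We obtain
$$
\td(C(y,\eta,x,w)/C)\ge\sum\varphi_b+\dim_\QQ V'+g .
$$
Let $e\ge1$ be the dimension of the $C$-span of the $y_j$. Then $\td(C(y,\eta)/C)\le e+g$ and $\td(C(w)/C)\le\dim_\QQ V'$. With $K_0=C(w)$, this gives
\begin{equation}\label{eq:ax}
\sum\varphi_b-\td(K_0(x)/K_0)\le e .
\end{equation}

\emph{Step 3: Checking {\rm(H1)--(H3)}.} Condition (H1) holds for $U=\{(\xi(y_j))_j:\xi\in\mathrm{Hom}_\QQ(V,\QQ)\}$, and (H2) follows from the definition of $\varphi_b$. For (H3), let $E_b$ be the $C$-space of all $\xi\in\mathrm{Hom}_\QQ(V,C)$ such that
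$$
\sum_{c=1}^ba_c\xi(v_c)=0\quad\text{whenever }v_1,\dots,v_b\in V\text{ and }\sum_{c=1}^ba_cv_c=0 .
$$
Put $\delta_b=\dim_CE_b$. These spaces decrease with $b$, we have $\delta_0=u$, and $E_b$ is defined over $\QQ(a_1,\dots,a_b)$. Every $C$-linear form on the $C$-span of $V$ restricts to an element of $E_m$. Hence $\delta=\delta_m\ge e$, and no nonzero element of $V$ is annihilated by all of $E_m$.

Let $v_1,\dots,v_{u-\varphi_b}$ be a basis of $\{v\in V:a_bv\in V_{b-1}\}$. The elements of $E_b$ satisfy equations
\begin{equation}\label{eq:pencil}
a_b\,\xi(v_i)-\psi_i(\xi)=0,\qquad i=1,\dots,u-\varphi_b,
\end{equation}
where the linear forms $\psi_i$ are defined over $\QQ(a_1,\dots,a_{b-1})$. The element $a_b$ is transcendental over this field. So on any subspace defined over this field, the rank of the system \eqref{eq:pencil} is at least the rank of the forms $\xi\mapsto\xi(v_i)$. Taking the subspace $E_0$ gives $\delta_b\le\varphi_b$. Taking $E_{b-1}$ gives $\delta_b<\delta_{b-1}$ whenever $\varphi_b<u$.

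Finally, for $i$ in class $j$, the element $z_i^{a_b}$ is a constant multiple of $x_{b,j}$. Let $A_j\subset K_0^{\cB}$ be the space of syndromes of words over $K_0$ on the $j$-th class, with the $b$-th entry divided by $x_{b,j}$. By the opening observation, Proposition \ref{prop:count} applies. It shows that the left-hand side of \eqref{eq:ax} is at least $\delta+1>e$, a contradiction.
\end{IEEEproof}

\section{Reduction modulo primes}\label{sect:primes}
Fix $a$ as in Proposition \ref{prop:generic}. For each large prime $q$ fix a prime of $\overline\QQ$ above $q$, and use it to reduce algebraic numbers, including $\omega$, to $\overline\ff_q$. We use a standard consequence of the Nullstellensatz: if a Laurent polynomial over $\overline\QQ$ vanishes on a constructible set defined over $\overline\QQ$, then for all but finitely many $q$ its reduction vanishes on the set defined by the reduced conditions. For example, $X_J(\overline\ff_q)$ is empty for $t=1$ and large $q$. From now on $t\ge2$.

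\subsection{The case $w=1$}
Proposition \ref{prop:generic} with trivial $S$ shows that $X_J(\CC)$ has only finitely many points with $w=1$. These points are algebraic. Let $Z$ be a finite Galois-stable set of nonzero algebraic numbers that contains their coordinates $z_1$, for all $J$.

Let $M_0$ be a multiple of $2R$ and of the orders of the roots of unity in $Z$. For a prime $\lambda\nmid M_0$, let $\cP_\lambda$ be the set of primes $q$ with
$$
q\equiv M_0-1\pmod{M_0^2},\qquad q\equiv-1\pmod\lambda .
$$
This set has positive density. For $q\in\cP_\lambda$, the integer $n_1=(q+1)/(M_0\lambda)$ is coprime to $M_0$.

\begin{lemma}\label{lemma:w1}
Let $\lambda$ be sufficiently large. The primes $q\in\cP_\lambda$ for which some $X_J(\overline\ff_q)$ has a point with $w=1$ and $z_1^{n_1}=1$ have upper density at most $|Z|/\lambda$ in $\cP_\lambda$.
\end{lemma}
\begin{IEEEproof}
For large $q$, the coordinate $z_1$ of such a point is the reduction of some $\gamma\in Z$. We have $z_1\ne z_t=1$ and $\gcd(n_1,M_0)=1$, so $\gamma$ is not a root of unity. Let $Z'$ be the set of elements of $Z$ that are not roots of unity. It suffices to bound the density of the $q$ for which $\gamma^{n_1}$ reduces to $1$ for some $\gamma\in Z'$. Since $Z'$ is Galois-stable, this condition does not depend on the prime chosen above $q$.

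Let $K$ be the number field generated by $Z$ and the $M_0^2$-th roots of unity, and let $K'$ be obtained from $K$ by adjoining the $\lambda$-th roots of unity. For large $\lambda$, no $\gamma\in Z'$ is a $\lambda$-th power in $K$. The same then holds in $K'$, because $[K':K]<\lambda$. Hence a fixed $\lambda$-th root $\rho_\gamma$ of $\gamma$ has degree $\lambda$ over $K'$. The field $K''=K'(\rho_\gamma:\gamma\in Z')$ is Galois over $\QQ$.

If $\gamma^{n_1}$ reduces to $1$, so does $\rho_\gamma^{q+1}=\gamma^{M_0n_1}$. For large $q$, the corresponding Frobenius element $\sigma\in\mathrm{Gal}(K''/\QQ)$ therefore satisfies $\sigma(\rho_\gamma)=\rho_\gamma^{-1}$. Thus every element of the Frobenius class of $q$ satisfies this equation for some $\gamma\in Z'$. On each coset of $\mathrm{Gal}(K''/K')$, the image $\sigma(\rho_\gamma)$ takes $\lambda$ values equally often. Membership in $\cP_\lambda$ depends only on the coset, so the claim follows from the Chebotarev density theorem.
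\end{IEEEproof}

\subsection{The case $w\ne1$}
\begin{lemma}\label{lemma:w}
Let $\ell$ be a sufficiently large prime. There are $O(\ell^{m-1})$ primes $q\equiv1\pmod\ell$ for which some $X_J(\overline\ff_q)$ has a point with $w\ne1$ and $z_i^{q+1}=w_i^\ell=1$ for all $i$. The implied constant does not depend on $\ell$.
\end{lemma}
\begin{IEEEproof}
Fix $J$ and a nontrivial subtorus $S\subset\GG^{t-1}$. We claim that there is a Laurent polynomial $G_S(w)$ over $\ZZ$, not identically zero on $S$, such that for all large $q$,
\begin{equation}\label{eq:G}
(z,w)\in X_J(\overline\ff_q),\quad w\in S(\ff_q),\quad z_i^{q+1}=1\text{ for all }i\quad\Longrightarrow\quad G_S(w)=0 .
\end{equation}
Write the part of $X_J$ over $S$ as a finite union of irreducible locally closed varieties $Y$ over $\overline\QQ$. If the projection of $Y$ is not dense in $S$, then $Y$ satisfies an equation $G(w)=0$ with $G$ nonzero on $S$. Otherwise, by Proposition \ref{prop:generic}, it satisfies an equation $z^\mu=\gamma w^\nu$ with $w^\nu$ nonconstant on $S$, and $\gamma$ is algebraic.

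For large $q$, a point as in \eqref{eq:G} satisfies the reduction of one of these equations. If the equation is of the second kind, we raise it to the power $q+1$ and obtain $1=\gamma\gamma'w^{2\nu}$, where $\gamma'$ is one of the finitely many conjugates of $\gamma$. So in every case $w$ is a zero of one of finitely many Laurent polynomials that are nonzero on $S$ and independent of $q$. Multiplying these polynomials and their conjugates, and clearing denominators, gives $G_S$.

Write $G_S$ as an integer combination of distinct characters of $S$. Form a family of subtori as follows. Start with $\GG^{t-1}$. For each nontrivial $S$ in the family and any two characters $\chi\ne\chi'$ occurring in $G_S$, add the identity component of $\{w\in S:\chi(w)=\chi'(w)\}$. The dimension drops at each step, so the family is finite. Let $\ell$ exceed the numbers of components of all these groups, the numbers of terms of all the $G_S$, and all the primes excluded in \eqref{eq:G}.

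Given a point as in the statement, lift $w$ to a vector $\tilde w\ne1$ of complex $\ell$-th roots of unity. Let $S$ be a minimal member of the family containing $\tilde w$. By minimality, the characters occurring in $G_S$ take distinct values at $\tilde w$. Fewer than $\ell$ distinct $\ell$-th roots of unity are linearly independent over $\QQ$, so $G_S(\tilde w)\ne0$.

By \eqref{eq:G}, the prime $q$ divides the norm of $G_S(\tilde w)$. This norm is a nonzero integer of absolute value at most $\exp(O(\ell))$, so it has $O(\ell)$ prime divisors. It depends only on $S$ and the Galois orbit of $\tilde w$. There are $(\ell^{t-1}-1)/(\ell-1)=O(\ell^{m-2})$ such orbits, and the lemma follows.
\end{IEEEproof}

We can now prove the main result.

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Choose $\theta'$ with $\theta<\theta'<1/m$. Choose a prime $\lambda$ as in Lemma \ref{lemma:w1} with $|Z|/\lambda<\theta\log(\theta'/\theta)$, and put $M=M_0\lambda$. Let $\pi_\lambda(X)$ be the number of primes $q\le X$ in $\cP_\lambda$.

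We count the pairs of primes $(q,\ell)$ with $q\in\cP_\lambda$, $q\le X$, $\ell|(q-1)$, and $X^\theta<\ell\le X^{\theta'}$. The Bombieri--Vinogradov theorem \cite[Chapter 17]{IK} implies that for any $c<1/2$, the largest errors in the prime number theorem for arithmetic progressions, summed over all moduli up to $X^c$, total $o(X/\log X)$. Since $\theta'<1/2$, it applies to the moduli $M_0^2\lambda\ell$. The number of pairs is thus
$$
\pi_\lambda(X)\sum_{X^\theta<\ell\le X^{\theta'}}\frac1{\ell-1}+o\Big(\frac X{\log X}\Big)=\big(\log(\theta'/\theta)+o(1)\big)\pi_\lambda(X).
$$
Each $q$ occurs in at most $1/\theta$ pairs, so at least $(\theta\log(\theta'/\theta)+o(1))\pi_\lambda(X)$ primes $q$ occur. Lemma \ref{lemma:w1} excludes at most $(|Z|/\lambda+o(1))\pi_\lambda(X)$ of them. Lemma \ref{lemma:w}, summed over $\ell$, excludes $O(X^{m\theta'})=o(\pi_\lambda(X))$.

We are left with a set of primes $q$ of positive lower density. Each has an odd prime $\ell>q^\theta$ dividing $q-1$ such that no $X_J(\overline\ff_q)$ has a point with $z_i^{n_1}=w_i^\ell=1$ for all $i$. Fix such $q$ and $\ell$.

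The numbers $R$, $n_1$, $\ell$ are pairwise coprime, $Rn_1|(q+1)$, and $\ell|(q-1)$. Hence $n|(q^2-1)$ and $qi_b\equiv i_{-b}\pmod n$, so $L\cup D$ is the set of zeros of a cyclic code $\cC$ over $\ff_q$. Since $2m<r$, the set $D$ has $2m$ elements and is disjoint from $L$. Therefore $k=rn/R-2m$ and $\lceil k/r\rceil=n/R$, and the right-hand side of \eqref{eq:SB} equals $2m+2$.

Index the coordinates by the $n$-th roots of unity, each written uniquely as $\omega^jzw$ with $z^{n_1}=w^\ell=1$. As in \cite{TBGC}, the zeros in $L$ say that a codeword sums to zero on every coset of $\langle\omega\rangle$. Thus $\cC$ has locality $r$.

Suppose that $\cC$ has a nonzero codeword of weight at most $2m+1$. Each coset that meets its support contains at least two points of the support. So the codeword is a word on a configuration $(z_i,w_i)$ with $z_i^{n_1}=w_i^\ell=1$. The zeros in $D$ say that all $2m\ge|J|-1$ entries of its syndrome \eqref{eq:syn} vanish. The configuration is therefore singular, and it contains a minimal one. After normalization, this contradicts the choice of $q$ and $\ell$. Hence $\cC$ has distance $2m+2$ and is optimal.
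\end{IEEEproof}

Together with the upper bounds of \cite{FZ}, the theorem identifies the distances for which every prime group size allows superlinear length.

\begin{corollary}\label{cor:parity}
Let $d\ge5$. Optimal cyclic LRC codes with distance $d$, locality $r$, and $n/q\to\infty$ exist for every prime $r+1\ge d$ if and only if $d$ is even.
\end{corollary}
\begin{IEEEproof}
For even $d$ this is Theorem \ref{thm:main}. For odd $d$, choose a prime $R=r+1\ge d$ with $R\equiv2\pmod{d-2}$, and consider a sufficiently long optimal cyclic code. By \cite[Propositions 1, 2 and Theorem 1(i)]{FZ}, we have $\gcd(R,q)=1$ and $n|(q^e-1)$, where $e$ is the order of $q$ modulo $R$; moreover, $X^R-1$ is divisible over $\ff_q$ by the product of a linear polynomial and a polynomial of degree $d-2$. All irreducible factors of $X^R-1$ other than $X-1$ have degree $e$, so $e|(d-2)$. Also $e|r$. Hence $e=1$ and $n\le q-1$.
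\end{IEEEproof}

\vspace*{.2in}
\begin{center}{\sc Appendix A: Bounds on the length of optimal LRC codes}\end{center}

For fixed $d\ge6$ and $r$, optimal LRC codes with $(r+1)|n$ have length $O(q^3)$ \cite{GXY,XY}. Xing and Yuan \cite{XY} conjecture the bound $q^{1+O(1/d)}$. If they are right, the term $2/(d-2)$ in our exponent has the correct order in $d$.

For even $d\le r+1$, the codes of \cite{GXY}, which are not required to be cyclic, have the slightly larger exponent $1+2/(d-4)$. For $d=8$ the codes of \cite{XY} reach length $q^{2-o(1)}$. For $d=6$ the cyclic codes of \cite{FZ} are longer than ours, so Theorem \ref{thm:main} improves the known lengths of cyclic codes for $d\ge8$. The gap between our exponent and that of \cite{GXY} comes from the bound $O(\ell)$ on the number of prime divisors of a norm in Lemma \ref{lemma:w}.

Some restrictions on $r$ and $q$ are necessary. By \cite{FZ}, optimal cyclic codes with $5\le d\le r+1$ have length $O(q)$ if $r$ is odd or if $(r+1)|(q-1)$. We do not claim that admissibility is the exact condition on $r$. Our proof does not give explicit exponents $a_b$, and it leaves open whether superlinear length is possible for some locality when $d\ge7$ is odd.

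\end{document}
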